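\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\title{Symplectomorphisms Between Toric Bundles of Projective Spaces}
\author{Claude}
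\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symplectic toric manifold with $b_2=2$ is the projectivization of a sum of line bundles $\bigoplus\cO(a_i)$ over $\bC P^s$. Fanoe classified these manifolds up to deformation and conjectured that the same classification holds up to symplectomorphism. This was known for $s=1$, and when the base is very large. We prove the conjecture, for every size of the base, when $s=2$, and for arbitrary $s$ when $\sum a_i\geq C_s\max a_i$, where $C_s$ depends only on $s$. In these cases the cohomology ring and the symplectic class determine the manifold among all symplectic toric manifolds, and we list all of its toric structures. The case $s=2$ follows from a general theorem: over any smooth projective surface, the symplectic projectivization of a globally generated vector bundle depends only on its rank, determinant and second Chern class.
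\end{abstract}

\maketitle

\section{Introduction}

For a vector of integers $\ba=(a_0,\dots,a_r)$, let $E_\ba=\cO(a_0)\oplus\dots\oplus\cO(a_r)$ over $\bC P^s$, and let $M_\ba=\bP(E_\ba)$ be its bundle of one-dimensional quotients. Write $h$ for the hyperplane class of the base and $\xi$ for the first Chern class of the tautological quotient. The class $\xi+\eps h$ is K\"ahler exactly when $\eps+\min a_i>0$, and we denote the resulting symplectic toric manifold by $M_\ba^\eps$. Up to scale, every symplectic toric manifold with $b_2=2$ arises in this way; see \cite{K} and \cite[Theorem 1.1]{F}. Adding an integer to all the $a_i$ and subtracting it from $\eps$ changes nothing, so we may take $a_i\geq0$ and $\eps>0$. In \cite{F} the form is multiplied by $r+1$, and the parameter used is $\kappa=\sigma_1(\ba)-s+(r+1)\eps$, where $\sigma_1(\ba)=\sum a_i$.

For two vectors of the same length we write $\ba\equiv\bb$ if
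\[
\sum_i a_i^j=\sum_i b_i^j,\qquad 1\leq j\leq s,
\]
that is, if $E_\ba$ and $E_\bb$ have the same Chern classes. In this case $M_\ba$ and $M_\bb$ are diffeomorphic, by Choi, Masuda and Suh \cite{CMS}. Fanoe showed that $M_\ba^\eps$ and $M_\bb^\eps$ are deformation equivalent, and that they are symplectomorphic once $\eps$ exceeds an unspecified bound \cite[Lemma 1.6]{F}. The same paper proposes that no bound is needed.

\begin{conjecture}[{\cite[Section 1]{F}}]\label{conj}
If $\ba$ and $\bb$ are non-negative and $\ba\equiv\bb$, then $M_\ba^\eps$ and $M_\bb^\eps$ are symplectomorphic for every $\eps>0$.
\end{conjecture}

The case $s=1$ is \cite[Theorem 1.3]{F}. If $r<s$, then $\ba\equiv\bb$ forces $\ba=\bb$ up to order. So the question concerns $r\geq s\geq2$. Here the bundles $E_\ba$ are rigid, so neither deforms to the other, and the cut-and-paste method for $s=1$ produces no new symplectomorphisms \cite[Remark 3.2]{F}. Because of this gap, \cite{F} counts toric structures on deformation classes rather than on symplectic manifolds.

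The conjecture is part of the symplectic cohomological rigidity problem, studied by McDuff \cite{M1} and by Pabiniak and Tolman \cite{PT}.

\begin{definition}
A symplectic toric manifold $(M,\omega)$ is \textbf{rigid} if, for every symplectic toric manifold $(M',\omega')$, each graded ring isomorphism $H^*(M';\bZ)\to H^*(M;\bZ)$ taking $[\omega']$ to $[\omega]$ is induced by a symplectomorphism.
\end{definition}

Besides the case $s=1$, positive results on this problem are known for products of two projective spaces \cite{M1}, and for Bott manifolds with rational symplectic form and the rational cohomology of $(\bC P^1)^n$ \cite{PT}. The smooth version of the problem has a negative answer in general \cite{FGIL}. Our main theorem, proven in section 4, is the following. Put
\[
C_s=s^4\,16^{s+2}.
\]

\begin{theorem}\label{main}
Let $r\geq s\geq2$ and let $\ba$ be non-negative. Assume that either
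\begin{enumerate}
\item $s=2$, or
\item $\sigma_1(\ba)\geq C_s\max a_i$.
\end{enumerate}
Then $M_\ba^\eps$ is rigid for every $\eps>0$. In particular, Conjecture \ref{conj} holds for $\ba$ and every $\bb$.
\end{theorem}

Condition (2) involves only $\ba$, and $C_s$ does not depend on $r$. It holds as soon as $2C_s$ entries of $\ba$ are at least half of the largest one. So for fixed $s$ and large $r$, it holds for all but an exponentially small proportion of the vectors in any cube $\{0,\dots,L\}^{r+1}$. We have not tried to optimize $C_s$.

\begin{corollary}\label{count}
Under the hypotheses of Theorem \ref{main}, the equivalence classes of toric structures on the symplectic manifold $M_\ba^\eps$ correspond bijectively to the unordered integer vectors $\bb$ with $\bb\equiv\ba$ and $\min b_i>-\eps$.
\end{corollary}

Thus, in these cases, the number $N_n(\ba;\kappa)$ of \cite{F} counts the toric structures on a single symplectic manifold, for every $\kappa$.

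The two parts of Theorem \ref{main} have different proofs. The first does not use the torus action at all. If $E$ is a globally generated vector bundle over a projective manifold $B$, and $\beta$ is a K\"ahler class on $B$, then $\xi+\beta$ is a K\"ahler class on $\bP(E)$. We write $(\bP(E),\xi+\beta)$ for the resulting symplectic manifold. A symplectomorphism between two such manifolds is \textbf{standard} if it preserves $\xi$ and all classes pulled back from $B$.

\begin{theorem}\label{surface}
Let $S$ be a smooth connected complex projective surface. Let $E$ and $E'$ be globally generated vector bundles on $S$ of the same rank, at least $2$, with $\det E\cong\det E'$ and $c_2(E)=c_2(E')$. Then for every K\"ahler class $\beta$ on $S$ there is a standard symplectomorphism
\[
(\bP(E),\xi+\beta)\longrightarrow(\bP(E'),\xi+\beta).
\]
\end{theorem}

Rank two bundles on $\bC P^2$ with equal Chern classes can be joined by chains of holomorphic deformations \cite[Proposition 2.34]{AKW}, but that statement gives no control of the K\"ahler cone along the chain. We instead join $E$ to $E'$ through \emph{non-integrable} $\db$-operators. For these, Serre's construction of a bundle from a set of points has no Cayley--Bacharach obstruction, so the points can move freely. An inflation argument then keeps the class $\xi+\beta$ symplectic.

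Theorem \ref{surface} also applies to toric manifolds with $b_2=3$.

\begin{corollary}\label{hirz}
Let $(M,\omega)$ and $(M',\omega')$ be toric K\"ahler projectivizations of sums of line bundles over Hirzebruch surfaces. If $\dim_\bR M=6$, assume that $H^*(M;\bQ)\not\cong H^*((\bC P^1)^3;\bQ)$. Then every ring isomorphism $H^*(M';\bZ)\to H^*(M;\bZ)$ taking $[\omega']$ to $[\omega]$ is induced by a symplectomorphism.
\end{corollary}

For rational forms, the excluded case is covered by the main theorem of \cite{PT}. Hence all six-dimensional symplectic Bott manifolds with rational symplectic form are distinguished from one another by their cohomology rings and symplectic classes.

The second part of Theorem \ref{main} comes from a statement in algebraic geometry.

\begin{theorem}\label{stable}
Let $s\geq2$, and let $\ba\equiv\bb$ be non-negative with $\sigma_1(\ba)\geq C_s\max a_i$. Then $E_\ba$ and $E_\bb$ are joined by a chain of algebraic families of globally generated vector bundles on $\bC P^s$.
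\end{theorem}

Koszul complexes give such a chain easily after adding enough line bundles to both sides. The difficulty is to remove these extra summands. We show that a bounded number of summands of top degree is enough, and that they can be produced from $E_\ba$ itself.

\begin{remark}\label{open}
We do not prove Conjecture \ref{conj} in full. It remains open for $s\geq3$ when condition (2) fails, for instance for $\ba=(0,4,7,11)$ and $\bb=(1,2,9,10)$ over $\bC P^3$.
\end{remark}

\section{Definitions and Basic Results}

A real $2$-form $\eta$ on an almost complex manifold $(X,J)$ is \textbf{positive} if $\eta(v,Jv)>0$ for all $v\neq0$. A closed positive form is symplectic and is said to tame $J$. All of our symplectomorphisms come from the following version of Moser's theorem.

\begin{lemma}\label{moser}
Let $X\to[0,1]$ be a smooth bundle with closed fibers $X_u$, carrying a smooth family of almost complex structures $J_u$, and let $\alpha\in H^2(X;\bR)$. Assume that each $J_u$ is tamed by a form in the class $\alpha|_{X_u}$. Then for any such forms $\omega_0$ and $\omega_1$ there is a symplectomorphism $(X_0,\omega_0)\to(X_1,\omega_1)$ which is compatible with restriction of classes from $X$.
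\end{lemma}

\begin{proof}
Trivialize the bundle. Taming is an open condition on $J$ and a convex condition on the form. So a partition of unity on $[0,1]$ gives a smooth path of taming forms in the class $\alpha$ from $\omega_0$ to $\omega_1$. Now apply Moser's theorem.
\end{proof}

Next we reduce rigidity to Conjecture \ref{conj}. This is a version of \cite[Theorem 6.1]{CMS} and \cite[Proposition 1.2]{F} which keeps track of the given isomorphism. We use the presentation
\[
H^*(M_\ba;\bZ)=\bZ[h,\xi]\big/\bigl(h^{s+1},\textstyle\prod_i(\xi-a_ih)\bigr).
\]

\begin{lemma}\label{cohom}
Let $r\geq s\geq2$ and let $(M',\omega')$ be a symplectic toric manifold. Let $\Phi:H^*(M';\bZ)\to H^*(M_\ba;\bZ)$ be a graded ring isomorphism with $\Phi[\omega']=\xi+\eps h$, a K\"ahler class. Then $(M',\omega')$ can be identified, as a symplectic toric manifold, with $M_\bb^\eps$ for some integer vector $\bb\equiv\ba$, in such a way that $\Phi$ preserves $h$ and $\xi$.
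\end{lemma}

\begin{proof}
Since $b_2(M')=2$, we have $M'=\bP(E_\bb)$, a $\bC P^{r'}$ bundle over $\bC P^{s'}$, with generators $h'$ and $\xi'$. Comparing Poincar\'e polynomials gives $\{r',s'\}=\{r,s\}$. The class $w=\Phi^{-1}(h)$ is primitive, with $w^s\neq0$ and $w^{s+1}=0$.

Suppose that $w$ is not a multiple of $h'$, so that it is proportional to $\xi'-ch'$ with $c\in\bQ$. The classes $1,\xi',\dots,(\xi')^{r'}$ form a basis over the cohomology of the base. Hence $w^{s+1}=0$ forces $r'=s$ and
\[
(\xi'-ch')^{s+1}\equiv\prod_i(\xi'-b_ih')\pmod{(h')^{s'+1}}.
\]
As $s'\geq2$, this gives $\sum(b_i-c)^2=0$. So $M'$ is a product, and $\pm w$ is the hyperplane class of its other factor. After exchanging the factors if necessary, we may therefore assume that $w=\pm h'$. Then $s'=s$ and $r'=r$.

Let $n=r+s$. For a K\"ahler class $\omega$, the class $h\omega^{n-1}$ is a positive multiple of $\omega^n$, and the same holds on $M'$. Thus $\Phi(h')=h$. The coefficient of $\xi$ in a K\"ahler class is positive, so $\Phi(\xi')\in\xi+\bZ h$. Twisting $E_\bb$, we arrange that $\Phi(\xi')=\xi$. Then $[\omega']=\xi'+\eps h'$, and comparing the relations shows that $c(E_\ba)=c(E_\bb)$.
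\end{proof}

We now describe the almost complex structures that we need. A \textbf{Cauchy--Riemann operator} on a smooth complex vector bundle is a complex linear operator $\db$ from sections to $(0,1)$-forms which satisfies the Leibniz rule. We do not require $\db^2=0$.

Such an operator on a bundle $\cE$ over a complex manifold $B$ induces an almost complex structure on the total space of $\cE^*$. This structure is $\bC^*$-invariant, so it descends to $\bP(\cE)$. The projection to $B$ is pseudoholomorphic, and the fibers have their usual complex structure. The tautological quotient $\cO(1)$ inherits a Cauchy--Riemann operator, and a $\db$-closed section of $\cE$ gives a $\db$-closed section of $\cO(1)$. These constructions are compatible with surjections of bundles that commute with $\db$.

Let $\cL$ be a line bundle with a Cauchy--Riemann operator over $(X,J)$. Each Hermitian metric $g$ on $\cL$ determines a unique unitary connection $\nabla$ with $\nabla^{0,1}=\db$. Its Chern form $\theta(g)$ is closed and represents $c_1(\cL)$, and
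\[
\theta(e^{-\psi}g)=\theta(g)+dd^c\psi,\qquad\text{where }d^c\psi=-\tfrac1{4\pi}\,d\psi\circ J.
\]
The next lemma plays the role of symplectic inflation \cite{M2}. Its proof is the gluing of potentials familiar from K\"ahler geometry, as in \cite{DP}. We check that it does not use integrability.

\begin{lemma}\label{inflate}
Let $X$ be closed, let $\phi$ be a $\db$-closed section of $\cL$ which is transverse to zero, and let $Y$ be its zero set. Let $\beta$ be a closed $2$-form on $X$. Assume that
\begin{enumerate}
\item $\beta+t\theta(g)$ is positive on $X$ for some metric $g$ and some $0<t<1$;
\item $\beta|_Y+\theta(g')$ is positive on $Y$ for some metric $g'$ on $\cL|_Y$.
\end{enumerate}
Then $\beta+\theta(g'')$ is positive on $X$ for some metric $g''$.
\end{lemma}

\begin{proof}
Since $\nabla\phi$ is complex linear, $Y$ is an almost complex submanifold. Put $\Omega=\beta+\theta(g)$. On $X\setminus Y$, the section $\phi$ is parallel for the metric in which it has length one. So $\theta(g)+dd^c\log|\phi|_g^2=0$ there. Setting $\psi_0=(1-t)\log|\phi|_g^2$, we find that $\Omega+dd^c\psi_0=\beta+t\theta(g)$ is positive on $X\setminus Y$.

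Write $g'=e^{-\psi}g|_Y$ and extend $\psi$ smoothly to $X$. At points of $Y$ we have $dd^c|\phi|_g^2(v,Jv)=\frac1\pi|\nabla_v\phi|^2$, which is non-negative and vanishes only on $TY$. On $TY$ the form $\Omega+dd^c\psi$ is positive, by (2). So if $A$ is large and $\psi_1=\psi+A|\phi|_g^2$, then $\Omega+dd^c\psi_1$ is positive at all points of $Y$, and hence on a neighborhood $U$ of $Y$. Subtracting a constant from $\psi_1$, we may assume that $\psi_1<\psi_0-1$ outside a compact subset of $U$.

Choose a smooth convex function $\mu(x_0,x_1)$ which equals $\max(x_0,x_1)$ when $|x_0-x_1|\geq1$, and whose partial derivatives satisfy $\mu_i\geq0$ and $\mu_0+\mu_1=1$. The function $\Psi=\mu(\psi_0,\psi_1)$ equals $\psi_1$ near $Y$ and equals $\psi_0$ outside a compact subset of $U$. In particular, it is smooth on $X$. On $U\setminus Y$,
\[
\Omega+dd^c\Psi=\sum_i\mu_i\,(\Omega+dd^c\psi_i)+\sum_{i,j}\mu_{ij}\,d\psi_i\wedge d^c\psi_j.
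\]
The first sum is positive. The value of the second on $(v,Jv)$ is
\[
\tfrac1{4\pi}\sum_{i,j}\mu_{ij}\bigl(d\psi_i(v)\,d\psi_j(v)+d\psi_i(Jv)\,d\psi_j(Jv)\bigr)\geq0.
\]
So we may take $g''=e^{-\Psi}g$.
\end{proof}

\section{Equivalence Relations on Vector Bundles}

Let $B$ be a connected projective manifold of dimension $s$. We use one standard fact about general sections. Suppose that a bundle of rank $N$ is generated by a finite dimensional space $V$ of sections. Then $k$ general elements of $V$ are dependent only in codimension $N-k+1$, so they are independent everywhere if $N-k\geq s$.

\begin{definition}
A \textbf{family} is a vector bundle on $B\times T$ which is a quotient of a trivial bundle, where $T$ is a Zariski open subset of an affine space. We write $\sim$ for the equivalence relation on globally generated bundles which is generated by membership in a common family.
\end{definition}

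This relation is compatible with direct sums. Its classes are the natural unstable counterpart of semi-topological K-theory \cite{FW}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $E\sim F$, then for every K\"ahler class $\beta$ there is a standard symplectomorphism $(\bP(E),\xi+\beta)\to(\bP(F),\xi+\beta)$.
\item If $0\to K\to A\to Q\to0$ is an exact sequence of bundles with $K$ and $A$ globally generated, then $A\sim K\oplus Q$.
\item If $E\oplus\cO\sim F\oplus\cO$ and $E$ has rank at least $s$, then $E\sim F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projectivizations of the members of a family embed in a fixed $B\times\bC P^N$, where $\xi+\beta$ is K\"ahler. Apply Lemma \ref{moser} along a path in $T$.

(2) Let $\iota:K\to A$ be the inclusion. The cokernels of the maps $(\iota,u\cdot\mathrm{id}):K\to A\oplus K$, for $u\in\bC$, form a family. Its members at $u=1$ and $u=0$ are $A$ and $Q\oplus K$.

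(3) Let $G$ be globally generated of rank greater than $s$. Its nowhere vanishing sections form a non-empty Zariski open subset of $H^0(G)$, and the quotients by them form a family. So $G/\cO$ is well defined up to $\sim$. Now let $G$ and $G'$ lie in a family generated by a space $V$ of sections. A general element of $V$ vanishes nowhere on $G$ or on $G'$. Dividing by it gives a family over a Zariski open subset of $T$ which contains both parameters. Hence $G\sim G'$ implies $G/\cO\sim G'/\cO$.
\end{proof}

For the rest of this section, $B=\bC P^s$. We need two specific equivalences.

\begin{lemma}\label{koszul}
For $k\geq0$,
\[
\bigoplus_{i\text{ even}}\cO(k+i)^{\binom{s+1}{i}}\ \sim\ \bigoplus_{i\text{ odd}}\cO(k+i)^{\binom{s+1}{i}}.
\]
Both sides have rank $2^s$.
\end{lemma}

\begin{proof}
The bundles $A_i=\cO(k+i)^{\binom{s+1}{i}}$ are the terms of an exact Koszul complex $0\to A_0\to\dots\to A_{s+1}\to0$. The image $Z_i\subset A_i$ of the previous term is a globally generated bundle. By Lemma \ref{basic}(2), $A_i\sim Z_i\oplus Z_{i+1}$. So both sides are equivalent to $\bigoplus Z_i$.
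\end{proof}

The second equivalence produces a summand of degree $L$ at a cost which is only linear in $L$. It uses matrices of linear forms of constant corank one. Such matrices go back to Westwick \cite{W}; see also \cite{BFL} for their construction from binary forms.

\begin{lemma}\label{westwick}
For $L\geq1$ there is a globally generated bundle $R$ such that
\[
\cO(1)^{s(L-1)+1}\sim R\oplus\cO(L).
\]
\end{lemma}

\begin{proof}
Put $k=L-1$, and let $V_d$ be the space of polynomials of degree at most $d$ in one variable. Regard $\bC P^s$ as the space of lines $\bC f\subset V_s$. The formula $g\mapsto fg'-kf'g$ defines a bundle map $V_{sk}\otimes\cO\to V_{sk+s}\otimes\cO(1)$. Its kernel at $\bC f$ is given by $(g/f^k)'=0$, so it is the line $\bC f^k$. The map therefore has constant rank and kernel $\cO(-k)$. Dualizing and twisting gives an exact sequence
\[
V_{sk+s}^*\otimes\cO\longrightarrow V_{sk}^*\otimes\cO(1)\longrightarrow\cO(L)\longrightarrow0.
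\]
Let $R$ be the image of the first map, and apply Lemma \ref{basic}(2).
\end{proof}

To apply Lemma \ref{koszul} when its summands are not present, we allow negative multiplicities. For a polynomial $P=\sum p_jt^j$, define
\[
n_j(P)=\sum_{i\geq j}p_i.
\]

\begin{definition}
A polynomial $P\in\bZ[t]$ is \textbf{realizable} if there is a fiberwise injective map
\[
A=\bigoplus_{j\geq0}\cO(j)^{\alpha_j}\longrightarrow D=\bigoplus_{j\geq0}\cO(j)^{\delta_j}
\]
with $\delta_j-\alpha_j=p_j$ for all $j$. We then write $[P]$ for the equivalence class of the cokernel.
\end{definition}

The criterion in part (2) below is of the type used by Bohnhorst and Spindler \cite{BS}.

\begin{lemma}\label{real}
\begin{enumerate}
\item The class $[P]$ depends only on $P$, and $[P+P']=[P]\oplus[P']$ for realizable $P$ and $P'$.
\item If $n_j(P)\geq s$ whenever $p_j<0$, then $P$ is realizable.
\item If $P$ is realizable, then $n_j(P)\geq0$ for all $j$.
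\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A\to D$ and $A'\to D'$ both realize $P$. Adding identity maps does not change the cokernels, and it gives two injections $A\oplus A'\to D\oplus A'\cong D'\oplus A$. The fiberwise injections between two fixed bundles form a Zariski open subset of a vector space, and their cokernels form a family. Additivity is clear.

(2) We realize $\sum_{i\geq j}p_it^i$ by descending induction on $j$, using only summands of degree at least $j$. Suppose that $A\to D$ has been constructed for $j+1$, with cokernel $Q$ of rank $n_{j+1}(P)$. If $p_j\geq0$, add $\cO(j)^{p_j}$ to $D$. If $p_j<0$, note that $Q(-j)$ is generated by the sections of $D(-j)$, and that its rank is $n_j(P)+|p_j|\geq s+|p_j|$. So $|p_j|$ general sections of $D(-j)$ are everywhere independent in $Q(-j)$. Use them to add $\cO(j)^{|p_j|}$ to $A$.

(3) The summands of $A$ of degree at least $j$ inject into the summands of $D$ of degree at least $j$.
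\end{proof}

From now on, put
\[
m=2^{s+1}+s,\qquad m'=m+2^s.
\]
We call $P\in\bZ[t]$ \textbf{$\ell$-thick} if $p_j\geq0$ for $j>\ell$ and $n_j(P)\geq m$ for $0\leq j\leq\ell$. Such a polynomial is realizable by Lemma \ref{real}(2). The point of the next lemma is that $m$ depends only on $s$, however many Koszul moves are needed.

\begin{lemma}\label{line}
Let $P$ and $P'$ be $\ell$-thick. If $P'-P$ has degree at most $\ell$ and is divisible by $(1-t)^{s+1}$, then $[P]=[P']$.
\end{lemma}

\begin{proof}
Write $P'-P=(1-t)^{s+1}f$ with $f\in\bZ[t]$. As $u$ runs from $0$ to $1$, round the coefficients of $uf$ down to integers. When several coefficients jump at the same value of $u$, change them one at a time. This gives a sequence $0=f_0,f_1,\dots,f_q=f$ in $\bZ[t]$ with two properties:
\begin{itemize}
\item $f_{i+1}-f_i=\pm t^k$ for some $0\leq k\leq\deg f$;
\item for some $u_i\in[0,1]$, all coefficients of $f_i-u_if$ lie in $[-1,1]$.
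\end{itemize}
Put $P_i=P+(1-t)^{s+1}f_i$. For any polynomial $e$, the number $n_j((1-t)^{s+1}e)$ is minus the coefficient of $t^{j-1}$ in $(1-t)^se$. Taking $e=f_i-u_if$, we get
\[
n_j(P_i)\geq(1-u_i)\,n_j(P)+u_i\,n_j(P')-2^s\geq2^s+s,\qquad0\leq j\leq\ell.
\]
In degrees above $\ell$, the coefficients of $P_i$ are those of $P$.

Write $P_{i+1}-P_i=\pm t^k(1-t)^{s+1}$ as $K'-K$, where $K$ and $K'$ are the polynomials of the two sides of Lemma \ref{koszul}, in the appropriate order. They have degree at most $\ell$ and non-negative coefficients with sum $2^s$. Hence $n_j(P_i-K)\geq s$ for $0\leq j\leq\ell$, and $P_i-K$ is realizable. Therefore
\[
[P_i]=[P_i-K]\oplus[K]=[P_i-K]\oplus[K']=[P_{i+1}].\qedhere
\]
\end{proof}

Lastly, we show that a bounded number of summands of degree at least $\ell$ can give up about $\ell/s$ copies of $\cO(1)$.

\begin{lemma}\label{extract}
Let $P=t^{c_1}+\dots+t^{c_{m'}}$ with all $c_i\geq\ell\geq1$, and let $e=\lceil\ell/s\rceil$. Then there is a realizable polynomial $G$, of degree at most $\max c_i$, such that
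\[
[P]\oplus\cO^e=[G]\oplus\cO(1)^e,\qquad G\equiv P+e-et\pmod{(1-t)^{s+1}}.
\]
\end{lemma}

\begin{proof}
Let $\varphi=\sum_{k=1}^{e-1}(1-t^k)^s$ and $g=(t-1)\varphi$. Then $g$ is divisible by $(1-t)^{s+1}$ and has degree at most $s(e-1)+1\leq\ell$. Also $n_j(g)$ is the coefficient of $t^{j-1}$ in $\varphi$. Thus $n_0(g)=0$ and $n_1(g)=e-1$. For $j\geq2$ and each $i$, there is at most one $k$ with $ik=j-1$, so $|n_j(g)|\leq\sum_i\binom si=2^s$.

It follows that $P+e$ and $P+e+g$ are $\ell$-thick, so they have the same class by Lemma \ref{line}. The polynomial $G=P+e+g-et$ has $n_0(G)=m'$ and $n_1(G)=m'-1$, and its other $n_j$ are those of $P+g$. So $G$ is also $\ell$-thick, and $[P+e+g]=[G]\oplus\cO(1)^e$.
\end{proof}

\section{Proofs of Main Theorems}

We begin with the theorem on surfaces.

\begin{proof}[Proof of Theorem \ref{surface}]
Let the rank be $k+2$, and let $\Lambda=\det E\cong\det E'$. Since $k$ general sections of $E$ are everywhere independent, Lemma \ref{basic} lets us assume that $E=\cO^k\oplus Q$ and $E'=\cO^k\oplus Q'$, with $Q$ and $Q'$ globally generated of rank two. General sections of $Q$ and $Q'$ are transverse to zero. Their zero sets $Z$ and $Z'$ each consist of $d=c_2(E)$ points.

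\emph{Step 1: the Serre construction.} A \emph{marking} of a point of $S$ is a germ of a holomorphic chart $(x,y)$ centered there, together with a germ of a holomorphic frame $\lambda$ of $\Lambda$. With $\rho=|x|^2+|y|^2$, define $\bC^2$-valued functions and a $(0,1)$-form by
\[
\phi=(x,y),\qquad\phi^\perp=\rho^{-1}(-\bar y,\bar x),\qquad\gamma_0=\rho^{-2}(\bar y\,d\bar x-\bar x\,d\bar y).
\]
Then $\phi\wedge\phi^\perp=1$ and $\db\phi^\perp=\gamma_0\,\phi$.

Let $W$ be a set of $d$ marked points. Let $\gamma$ be any smooth $\Lambda^{-1}$-valued $(0,1)$-form on $S\setminus W$ which equals $\gamma_0\lambda^{-1}$ near each point of $W$. Over $S\setminus W$, give $\cO\oplus\Lambda$ the operator
\[
\db(f,l)=(\db f+\gamma l,\ \db l).
\]
Near each point of $W$, glue it to the trivial holomorphic bundle $\bC^2$ by sending $(1,0)$ to $\phi$ and $(0,\lambda)$ to $\phi^\perp$. The operators agree under this gluing. We obtain a rank two bundle $\cQ=\cQ(W,\gamma)$ on $S$ with a Cauchy--Riemann operator which is integrable near $W$. It has a $\db$-closed section $\phi$ vanishing transversally on $W$, and $\det\cQ=\Lambda$ compatibly with $\db$.

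The bundle $Q$ is of this form, with $W=Z$. Indeed, choose a holomorphic frame of $Q$ near each point of $Z$. The components of the given section form a chart, and the determinant of the frame is a frame $\lambda$ of $\Lambda$. Over $S\setminus Z$, choose a smooth splitting of $0\to\cO\to Q\to\Lambda\to0$ which sends $\lambda$ to $\phi^\perp$ near $Z$. This splitting determines $\gamma$. The same applies to $Q'$.

The section $\phi$ gives a $\db$-closed section of $\cO(1)$ on $\bP(\cQ)$, transverse to zero. Let $Y$ be its zero set. Over $S\setminus W$, the projection $Y\to S$ is a pseudoholomorphic diffeomorphism. Near $W$ everything is integrable, and $Y$ is the blow-up. So $Y$ is the complex surface $S_W$ obtained by blowing up $W$. The map $\cQ\to\Lambda$, $v\mapsto\phi\wedge v$, commutes with $\db$, and it identifies $\cO(1)|_Y$ with the holomorphic line bundle $\Lambda(-D_W)$, where $D_W$ is the exceptional divisor.

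\emph{Step 2: taming forms.} Fix an ample class $H$ and a rational number $\eta>0$ such that $\beta-\eta H$ is K\"ahler. Call $W$ \emph{good} if $\Lambda+\eta H-D_W$ is ample on $S_W$. We claim that if $W$ is good, then the almost complex structure on $\bP(\cO^k\oplus\cQ)$ is tamed by a form in the class $\xi+\beta$.

Choose a K\"ahler form on $S$ representing $\beta$, and denote it and its pullbacks by $\beta$ as well. The class $\Lambda+\beta-D_W$ is K\"ahler on $Y$, being the sum of an ample class and the pullback of a K\"ahler class. By the $\partial\db$-lemma, $\cO(1)|_Y$ has a metric $g'$ for which $\beta+\theta(g')$ is positive. Now consider the chain
\[
Y\subset\bP(\cQ)\subset\bP(\cO\oplus\cQ)\subset\dots\subset\bP(\cO^k\oplus\cQ).
\]
Each term is the transverse zero set, in the next one, of a $\db$-closed section of $\cO(1)$. On each projective bundle in the chain, choose a metric $g$ on $\cO(1)$ whose Chern form is Fubini--Study on the fibers. The quantity $\beta(v,Jv)$ is non-negative and vanishes only for vertical $v$, so $\beta+t\theta(g)$ is positive for small $t>0$. Applying Lemma \ref{inflate} $k+1$ times proves the claim.

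\emph{Step 3: moving the points.} The set $Z$ is good. Indeed, $\Lambda-D_Z$ and $\Lambda$ are nef because $Q$ is globally generated, and
\[
\Lambda+\eta H-D_Z=(1-\delta)(\Lambda-D_Z)+\delta\Lambda+(\eta H-\delta D_Z),
\]
where the last term is ample for small $\delta>0$. In the same way, $Z'$ is good. Ampleness is Zariski open in a proper family \cite[Theorem 1.2.17]{L}, and the variety of ordered $d$-tuples of distinct points of $S$ is irreducible. So $Z$ and $Z'$ are joined by a smooth path of good sets.

We lift this path to the data $(W,\gamma)$ in finitely many steps of three kinds.
\begin{itemize}
\item Move the points along a short piece of the path, using translates of fixed charts and fixed frames of $\Lambda$ as the markings.
\item Change the markings at fixed points. A germ $F$ of a change of charts is joined to its linear part by $F(uz)/u$, and $GL(2,\bC)$ is connected. Two frames $\lambda$ and $e^f\lambda$ are joined by $e^{uf}\lambda$.
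\item Change $\gamma$ by linear interpolation, keeping the marked set fixed.
\end{itemize}
In steps of the first two kinds, take $\gamma$ to be the model form $\gamma_0\lambda^{-1}$ cut off in small disjoint balls. Each step gives a smooth family of bundles with Cauchy--Riemann operators, and the whole chain begins at $Q$ and ends at $Q'$. By Step 2, Lemma \ref{moser} applies to each of the corresponding families $\bP(\cO^k\oplus\cQ)$ with the class $\xi+\beta$. At the two ends the complex structures are the original ones, and we take K\"ahler forms. The resulting symplectomorphism is standard, since $\xi$ and the classes from $S$ are defined on each whole family.
\end{proof}

We next prove Theorem \ref{stable}, which asserts that $E_\ba\sim E_\bb$.

\begin{proof}[Proof of Theorem \ref{stable}]
Let $L$ be the largest entry of $\ba$ or $\bb$, and let $\sigma=\sigma_1(\ba)=\sigma_1(\bb)$. We may assume that $L\geq1$, so that $\ba\neq0$ and $r+1\geq C_s$. Since $s\geq2$,
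\[
L^2\leq\sum b_i^2=\sum a_i^2\leq\sigma\max a_i\leq\sigma^2/C_s.
\]
As $m\leq3\cdot2^s$ and $m'\leq4\cdot2^s$, this gives
\begin{equation}\label{big}
\sigma\geq s^2\,4^{s+2}L\geq m'(s^2m+1)L.
\end{equation}

List the entries of $\ba$ in decreasing order, and cut the list into blocks of $m'$ entries, of which the last may be incomplete. Let $\ell_1,\ell_2,\dots$ be the smallest entries of the complete blocks. The entries of the first block are at most $L$, and those of the block following the $i$th are at most $\ell_i$. So $\sigma\leq m'L+m'\sum\ell_i$. By \eqref{big},
\[
\sum_i\lceil\ell_i/s\rceil\geq smL\geq N,\qquad\text{where }N=m\bigl(s(L-1)+1\bigr).
\]
Apply Lemma \ref{extract} to each complete block with $\ell_i\geq1$, and add the results. Collect everything except $N$ copies of $\cO(1)$ into one polynomial. For every large $q$ we obtain a realizable polynomial $G_\ba$, of degree at most $L$, with
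\[
E_\ba\oplus\cO^q\sim\cO(1)^N\oplus[G_\ba],\qquad G_\ba\equiv\sum_it^{a_i}+q-Nt\pmod{(1-t)^{s+1}}.
\]
This argument used only \eqref{big}, so it applies to $\bb$ as well, with the same $N$ and $q$.

The relation $\ba\equiv\bb$ says that $\sum t^{a_i}-\sum t^{b_i}$ vanishes to order $s+1$ at $t=1$. Hence $G_\ba-G_\bb$ is divisible by $(1-t)^{s+1}$. By Lemma \ref{real}(3), the polynomials $G_\ba+mt^L$ and $G_\bb+mt^L$ are $L$-thick, so they have the same class by Lemma \ref{line}. By Lemma \ref{westwick}, $\cO(1)^N\sim R^m\oplus\cO(L)^m$. Therefore
\[
E_\ba\oplus\cO^q\ \sim\ R^m\oplus[G_\ba+mt^L]\ =\ R^m\oplus[G_\bb+mt^L]\ \sim\ E_\bb\oplus\cO^q.
\]
Since $r+1\geq s$, Lemma \ref{basic}(3) removes the trivial summands one at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cohom}, it suffices to find a standard symplectomorphism $M_\ba^\eps\to M_\bb^\eps$ whenever $\bb\equiv\ba$ and $\eps+\min b_i>0$. If $\ba=0$, then $\sum b_i^2=0$ and there is nothing to prove. Otherwise let $c=\max(0,-\min b_i)$. Add $c$ to all entries of $\ba$ and $\bb$, and replace $\eps$ by $\eps-c>0$. Both vectors are now non-negative, and still $\ba\equiv\bb$. Condition (2) implies $r+1\geq C_s$, so it is preserved by this shift. In case (1), apply Theorem \ref{surface}. In case (2), apply Theorem \ref{stable} and Lemma \ref{basic}(1).
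\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
By Theorem \ref{main}, each such $\bb$ gives a toric structure on $M_\ba^\eps$. By Lemma \ref{cohom}, every toric structure arises in this way. By \cite[Lemma 1.7]{F}, two vectors give equivalent toric structures only if, up to order, they differ by a constant vector. Since they have the same sum, they then coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hirz}]
Write $M=\bP(E)$, where $E=\bigoplus L_i$ is a bundle on $S=\bP(\cO\oplus\cO(k))$ with $k\geq0$. Scale so that $[\omega]=\xi+\beta$. Restricting to the invariant sections shows that each $\beta+c_1(L_i)$ is K\"ahler. The nef cone of $S$ is spanned by a basis of $H^2(S;\bZ)$, namely the tautological class and the fiber class, and both are globally generated. Twist $E$ by the inverse of the line bundle whose coordinates in this basis are the minima of those of the $L_i$. Then each $L_i$ is globally generated and $\beta$ is K\"ahler.

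By Lemma \ref{basic}(2), we have $\cO\oplus\cO(k)\sim\cO(\lfloor k/2\rfloor)\oplus\cO(\lceil k/2\rceil)$ on $\bC P^1$. Along the corresponding family of surfaces, the $L_i$ extend as globally generated line bundles and $\beta$ stays K\"ahler. By Lemma \ref{moser}, we may therefore assume that $S$ is $\bC P^1\times\bC P^1$ or the one-point blow-up of $\bC P^2$. We do the same for $M'=\bP(E')$ over $S'$.

The space $H^2(S;\bQ)$ is spanned by classes of square zero. No other class in $H^2(M;\bQ)$ has square zero. This is clear if $E$ has rank at least three, and in rank two such a class would give $H^*(M;\bQ)\cong H^*((\bC P^1)^3;\bQ)$. So the given isomorphism $\Phi$ maps $H^*(S';\bZ)$ onto $H^*(S;\bZ)$, and hence $S'=S$. As in Lemma \ref{cohom}, we can twist $E'$ so that $\Phi(\xi')=\xi$. Then $\Phi(c(E'))=c(E)$ and $\Phi(\beta')=\beta$.

In particular, $\Phi$ takes the average of the K\"ahler classes $\beta'+c_1(L_i')$ to a K\"ahler class. It also permutes, up to sign, the two primitive classes of square zero in $H^2(S;\bZ)$. In terms of these two classes, suitably signed, a K\"ahler class has positive coordinates, and on the blow-up the coordinate of the fiber class is the larger one. So $\Phi$ acts on $H^*(S)$ as the identity, or as the exchange of the factors of $\bC P^1\times\bC P^1$. We may assume that it is the identity. Now twist $E$ and $E'$ by one line bundle, taking the minima over all the $L_i$ and $L_i'$. Both bundles become globally generated and $\beta$ becomes K\"ahler, so Theorem \ref{surface} applies.
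\end{proof}

We finish with some examples.

\begin{example}
Let $s=2$. The vectors $(0,1,4,4)$ and $(0,2,2,5)$ are those of \cite[Example 4.1]{F}, where they are shown to give the only two toric structures in their deformation class. By Theorem \ref{main}, the two manifolds are symplectomorphic for all $\kappa>7$, which is the whole range in which they exist. The vectors $(0,3,3)$ and $(1,1,4)$ give a similar pair of real dimension $8$, symplectomorphic for all $\eps>0$.
\end{example}

\begin{example}
Let $\ba\equiv\bb$ be any non-negative vectors, with $\ba\neq0$. Condition (2) holds after repeating every entry of both vectors $C_s$ times. It also holds after appending sufficiently many entries equal to $1$ to both. So every case left open in Remark \ref{open} becomes true after either kind of stabilization.
\end{example}

\begin{example}
Let $r+1\geq2C_s$, let $\ba$ be any non-negative vector, and put $L=\max a_i$. If $c$ is an integer with $c\geq2C_sL/(r+1)$, then adding $c$ to all entries produces a vector satisfying condition (2). Hence $M_\ba^\eps$ is rigid whenever
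\[
\eps>1+\frac{2C_sL}{r+1}.
\]
\end{example}

\begin{example}
Let $r\geq2C_s$, and consider the vectors with $a_0=0$ and all other entries between $L$ and $2L$. They all satisfy condition (2). There are at least $L^r/r!$ of them up to order, while their first $s$ power sums take only $O(L^{s(s+1)/2})$ values. This is the classical pigeonhole argument for the Prouhet--Tarry--Escott problem, and as $L\to\infty$ it gives arbitrarily large sets of vectors with the same power sums. So for every $k$ there is a vector $\ba$ with $a_0=0$ such that the symplectic manifold $M_\ba^\eps$ has at least $k$ inequivalent toric structures for all $\eps>0$. In this range of $r$, this strengthens \cite[Conjecture 1.21]{F}, which concerns deformation classes with $\eps$ large.
\end{example}

\end{document}
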